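\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\stmt}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}
\title[Curvature bounds for the spectrum of hypersurfaces]{Sharp curvature bounds for the whole spectrum of closed Euclidean hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 53C24, 53C40, 35P15}
\keywords{Hypersurface, spectrum, eigenvalue comparison, minimal norm tensor}

\begin{abstract}
Let $M^n\subset\R^{n+1}$, $n\ge2$, be a closed connected hypersurface with principal curvatures in $[\kappa_-,\kappa_+]$, $\kappa_->0$. We prove that every positive Laplace eigenvalue, counted with multiplicity, satisfies
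$$\kappa_-^2\,\lambda_k(\mathbb S^n)\le\lambda_k(M)\le\kappa_+^2\,\lambda_k(\mathbb S^n),$$
and that equality on either side for a single $k$ forces $M$ to be a round sphere. The upper bound holds without convexity: it suffices that a ball of radius $1/\kappa_+$ rolls inside $M$. The proof of the lower bound uses trace-free symmetric tensors of arbitrary order in the region enclosed by $M$.
\end{abstract}
\maketitle

\section{Introduction}
This paper compares the full spectrum of a closed hypersurface with that of a round sphere. We list the eigenvalues of a closed manifold $M^n$ with multiplicity, $0=\lambda_0\le\lambda_1\le\cdots$. The distinct eigenvalues of the unit sphere $\mathbb S^n$ are
$$\Lambda_l=l(l+n-1),\qquad l=0,1,2,\dots,$$
and we write $d_l$ for the multiplicity of $\Lambda_l$. The comparison of the first eigenvalues is classical.

\stmt{Theorem A} (Lichnerowicz--Obata \cite{Lich,O}) \emph{If $M^n$ is closed and connected and $Ric\ge(n-1)g$, then $\lambda_1\ge\Lambda_1$, with equality only for $\mathbb S^n$.}
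\medskip

Guan and Guo reached the second level $\Lambda_2$ on Einstein spaces, and so proved a conjecture of Simon.

\stmt{Theorem B} (\cite{GG}) \emph{A closed connected Einstein space of dimension $n\ge3$ with sectional curvature at least $1$ has no eigenvalue in $(\Lambda_1,\Lambda_2)$.}
\medskip

Colding and Minicozzi \cite{CM} recorded the long-standing question whether
\begin{equation}\label{comp}
\lambda_k(M)\ge\lambda_k(\mathbb S^n)\qquad\text{for all }k
\end{equation}
when $Ric\ge(n-1)g$; see also Milman \cite{Mil}. The answer is negative for $n\ge3$ (see \cite{Don,LWX} and the references there), so a stronger hypothesis is needed. For surfaces, Lin, Wang and Xu proved \eqref{comp}, and Ding, Ge and Li proved the opposite bound.

\stmt{Theorem C} (\cite{LWX,DGL}) \emph{Let $g$ be a metric on $S^2$ with Gauss curvature $K$. If $K\ge1$, then $\lambda_k(g)\ge\lambda_k(\mathbb S^2)$ for all $k$. If $K\le1$, then $\lambda_k(g)\le\lambda_k(\mathbb S^2)$ for all $k$.}
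\medskip

Their proofs use holomorphic line bundles. Both papers treat higher dimensions under rotational symmetry. Without symmetry, Aryan, Han and Zhu constructed contracting transport maps by inverse mean curvature flow, which give the following.

\stmt{Theorem D} (\cite{AHZ}) \emph{Every closed strictly convex hypersurface of $\mathbb S^{n+1}$ satisfies \eqref{comp}.}
\medskip

These results leave open the Euclidean case of the comparison problem, which we formulate as follows.

\stmt{Problem.} \emph{Do the principal curvatures of a closed convex hypersurface of $\R^{n+1}$ bound all of its eigenvalues, from below and from above, by those of the corresponding round spheres?}
\medskip

We answer it affirmatively in every dimension. All hypersurfaces below are smooth, and $n\ge2$.

\stmt{Theorem 1.1} \emph{Let $M^n\subset\R^{n+1}$ be a closed connected hypersurface whose principal curvatures are at least $\kappa_->0$. Then
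$$\lambda_k(M)\ge\kappa_-^2\,\lambda_k(\mathbb S^n)\qquad\text{for all }k\ge1.$$
Equality holds for some $k\ge1$ if and only if $M$ is a sphere of radius $1/\kappa_-$.}
\medskip

For $k\le n+1$ the inequality follows from Theorem A, and for $n=2$ from Theorem C. As far as we know, it is new in all remaining cases. Theorem D does not cover it, because our hypersurfaces generally have no isometric immersion in $\mathbb S^{n+1}$ (Remark 4.1). The upper bound needs no assumption on convexity or topology.

\stmt{Theorem 1.2} \emph{Let $M^n$ be the boundary of a bounded connected domain $\Omega\subset\R^{n+1}$. Suppose that every point of $M$ lies on the boundary of a ball of radius $1/\kappa_+$ contained in $\Omega$. Then
$$\lambda_k(M)\le\kappa_+^2\,\lambda_k(\mathbb S^n)\qquad\text{for all }k\ge1.$$
Equality holds for some $k\ge1$ if and only if $M$ is a sphere of radius $1/\kappa_+$.}
\medskip

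For $k=1$ and convex $M$ this follows from Reilly's inequality \cite{Re}. Together, the two theorems give gaps of Simon's type at every level.

\stmt{Corollary 1.3} \emph{Let the principal curvatures of a closed connected hypersurface $M^n\subset\R^{n+1}$ lie in $[\kappa_-,\kappa_+]$, $\kappa_->0$. For every $l\ge0$ there is no eigenvalue $\lambda$ with
$$\kappa_+^2\Lambda_l<\lambda<\kappa_-^2\Lambda_{l+1}.$$
If this interval is nonempty, exactly $d_0+\dots+d_l$ eigenvalues lie below it. Both endpoints are attained by spheres.}
\medskip

Our hypotheses are extrinsic. We do not decide \eqref{comp} for abstract manifolds with sectional curvature at least $1$.

The main step is Lemma 3.1, an inequality for tensors of arbitrary order whose proof resembles the minimal norm tensor argument of \cite[Lemma 3.1]{GG}. As in \cite{GG}, we correct a tensor of derivatives by a pure trace term and by a term that cancels its skew part, and then use that the norm of the result is nonnegative. Counting eigenvalues along a ladder of tensor spaces is the scheme of \cite{LWX}. The weight $\rho-\rho^2/2$ and the integral formulas behind Lemma 3.4 come from the work of Xia and Xiong on the first Steklov eigenvalue \cite{XX}. A related Bochner estimate, for curl-free symmetric tensors and log-concave measures, appears in \cite{BK}.

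\section{Notations and formulae}
Put $m=n+1$. Let $M=\partial\Omega$ have outer unit normal $\nu$, and let $\rho$ be the signed distance to $M$, positive in $\Omega$. The symbol $\nabla$ denotes the Euclidean derivative, and the index of differentiation is always written first.

We use Blaschke's rolling theorem \cite{BS}. If $M$ is closed and connected with principal curvatures at least $1$, then $\Omega$ is convex and $\Omega\subset B(y-\nu(y),1)$ for every $y\in M$. If $\Omega$ is convex and the principal curvatures are at most $1$, then $B(y-\nu(y),1)\subset\Omega$ for every $y\in M$.

Let $\HH_j$ be the space of trace-free symmetric $j$-tensors on $\R^m$, so that $\dim\HH_j=d_j$. Let
$$\pi:\R^m\otimes\HH_j\longrightarrow\HH_{j+1}$$
be the orthogonal projection. Thus $\pi S$ is the tensor of minimal norm obtained from $\Sym S$ by adding pure trace terms. For a tensor $S=(S_{abI})$, where $I$ is a multi-index, put
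$$(S^*)_{abI}=S_{baI},\qquad(\tr S)_I=\sum_aS_{aaI}.$$
For a field $\psi$ with values in $\HH_j$ and a number $t\ge2$, put
\begin{equation}\label{et}
e_t(\psi)=|\pi\nabla\psi|^2+t\,|\nabla\psi-\pi\nabla\psi|^2.
\end{equation}
If $u$ is harmonic, then $\nabla^ju$ has values in $\HH_j$ and $e_t(\nabla^ju)=|\nabla^{j+1}u|^2$.

Let $V$ be a smooth function, $H=-\nabla^2V$, and $X$ a vector field. For an integer $j\ge1$ we have the weighted Reilly-type identity (compare \cite{QX})
\begin{equation}\label{reilly}
\begin{aligned}
V^{j-1}\big(V\dv X+j\langle X,\nabla V\rangle\big)^2&=jV^jH(X,X)+j\dv Z\\
&\quad+\frac{V^{j+1}}{j+1}\Big((\dv X)^2+j\sum_{a,b}\partial_aX_b\,\partial_bX_a\Big),
\end{aligned}
\end{equation}
where
$$Z=V^j\langle X,\nabla V\rangle X+\frac{V^{j+1}}{j+1}\big((\dv X)X-\nabla_XX\big).$$
Indeed, direct differentiation gives
\begin{align*}
\dv Z&=jV^{j-1}\langle X,\nabla V\rangle^2+2V^j\langle X,\nabla V\rangle\dv X-V^jH(X,X)\\
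&\quad+\frac{V^{j+1}}{j+1}\Big((\dv X)^2-\sum_{a,b}\partial_aX_b\,\partial_bX_a\Big).
\end{align*}
For a field $U=(U_{aI})$ with values in $\R^m\otimes\HH_j$, we apply \eqref{reilly} to each vector field $(U_{aI})_a$ and sum over $I$. Divergences and contractions of $U$ refer to its first index.

If $u$ is harmonic and $X=\nabla u$, we also have
\begin{align}
\dv\big(V\nabla_XX-\langle X,\nabla V\rangle X\big)&=H(X,X)+V|\nabla^2u|^2,\label{id1}\\
\dv\big(V\nabla|X|^2-|X|^2\nabla V\big)&=(\tr H)|X|^2+2V|\nabla^2u|^2.\label{id2}
\end{align}

\section{Some lemmas}
\stmt{Lemma 3.1} \emph{Let $j\ge1$ and $t\ge2$. For a smooth field $\psi$ with values in $\HH_j$, put
$$v=\pi\nabla\psi,\qquad U=v+t(\nabla\psi-v).$$
Then, at every point,}
\begin{equation}\label{key}
|\dv U|^2+j\langle(\nabla U)^*,\nabla U\rangle\ge j\,e_t(v).
\end{equation}

\begin{proof}
Write $T=\nabla U$ and $\nabla v=G_0+G$, where $G_0=\pi\nabla v\in\HH_{j+2}$. Then $G\in\R^m\otimes\HH_{j+1}$ is orthogonal to $\HH_{j+2}$, and $e_t(v)=|G_0|^2+t|G|^2$. Put $\tau=\tr G\in\HH_j$. We first prove
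\begin{equation}\label{swap}
\langle G^*,G\rangle\le\frac{|\tau|^2}{m+j}.
\end{equation}
Since $G$ is symmetric and trace-free in its last $j+1$ indices,
$$|\Sym G|^2=\frac{|G|^2+(j+1)\langle G^*,G\rangle}{j+2},\qquad\tr\Sym G=\frac{2\tau}{j+2}.$$
Let $\delta$ be the Euclidean metric. The formula $\Delta(|y|^2P)=2(m+2j)P$ for homogeneous harmonic polynomials $P$ of degree $j$ gives
$$\tr\Sym(\delta\otimes\tau)=\frac{2(m+2j)}{(j+1)(j+2)}\,\tau.$$
Hence $\Sym G-\frac{j+1}{m+2j}\Sym(\delta\otimes\tau)$ belongs to $\HH_{j+2}$. It is also orthogonal to $\HH_{j+2}$, so it vanishes. Therefore $|\Sym G|^2=\frac{2(j+1)}{(j+2)(m+2j)}|\tau|^2$, that is,
\begin{equation}\label{swap2}
\langle G^*,G\rangle=\frac{2|\tau|^2}{m+2j}-\frac{|G|^2}{j+1}.
\end{equation}
Let $e_1,\dots,e_m$ be the standard basis, and let $G_a\in\HH_{j+1}$ be $G$ with first index $a$. Then
$$|\tau|^2=\sum_a\langle G_a,\Sym(e_a\otimes\tau)\rangle,\qquad\sum_a|\Sym(e_a\otimes\tau)|^2=\frac{m+j}{j+1}|\tau|^2.$$
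By the Cauchy--Schwarz inequality, $|G|^2/(j+1)\ge|\tau|^2/(m+j)$. Inserting this in \eqref{swap2} and using $\frac2{m+2j}\le\frac2{m+j}$, we obtain \eqref{swap}.

Now consider the symmetric bilinear form
$$\mathcal B(S,S')=\langle\tr S,\tr S'\rangle+j\langle S^*,S'\rangle.$$
The left side of \eqref{key} is $\mathcal B(T,T)$. Define
$$\Gamma=G^*-\frac{\delta\otimes\tau}{m+j},\qquad F=T-G_0-(t-1)\Gamma.$$
Since $\tr\Gamma=\frac j{m+j}\tau$, for every $S$ we have
\begin{equation}\label{dual}
\mathcal B(\Gamma,S)=j\langle G,S\rangle,\qquad\mathcal B(G_0,S)=j\langle G_0,S\rangle.
\end{equation}
In particular $\mathcal B(\Gamma,G_0)=0$, and $\mathcal B(\Gamma,\Gamma)\le0$ by \eqref{swap}.

The tensor $T+(t-1)\nabla v=t\nabla^2\psi$ is symmetric in its first two indices. So are $G_0$, $G+G^*$ and $\delta\otimes\tau$. It follows that $F^*=F$, and thus
$$\mathcal B(F,F)=|\tr F|^2+j|F|^2\ge0.$$
Moreover, $T-\nabla v=t\nabla(\nabla\psi-v)$ is orthogonal to $\R^m\otimes\HH_{j+1}$. Hence $\langle T,G_0\rangle=|G_0|^2$ and $\langle T,G\rangle=|G|^2$. Expanding $\mathcal B(F,F)$ with \eqref{dual}, we find
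\begin{align*}
\mathcal B(T,T)&=\mathcal B(F,F)+j|G_0|^2+2j(t-1)|G|^2-(t-1)^2\mathcal B(\Gamma,\Gamma)\\
&\ge j\big(|G_0|^2+2(t-1)|G|^2\big).
\end{align*}
Since $2(t-1)\ge t$, this proves \eqref{key}.
\end{proof}

\stmt{Lemma 3.2} \emph{Let $D\subset\R^m$ be a smooth bounded convex domain. Let $V\in C^\infty(\overline D)$ satisfy $V>0$ and $-\nabla^2V\ge I$ on $\overline D$, and let $l\ge1$ be an integer. Suppose that $W$ is a vector space of gradients of harmonic functions, smooth on $\overline D$, such that
$$\int_DV|\nabla X|^2<(l-1)\int_D|X|^2\qquad\text{for all }X\in W\setminus\{0\}.$$
Then $\dim W\le d_1+\dots+d_{l-1}$.}

\begin{proof}
Fix $t=l+1$. For $j\ge1$ and fields $\psi$ with values in $\HH_j$, put
$$\|\psi\|_j^2=\int_DV^{j-1}|\psi|^2,\qquad Q_j(\psi)=\frac1j\int_DV^je_t(\psi).$$
Since $e_t(\psi)\ge|\nabla\psi|^2$ and $V>0$ on $\overline D$, the form $Q_j$ on $H^1(D;\HH_j)$ defines a self-adjoint operator $L_j$ with discrete spectrum. Its kernel consists of the constant fields and has dimension $d_j$. With $U$ as in Lemma 3.1, the operator and its natural boundary condition are
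$$L_j\psi=-\frac1jV^{1-j}\dv(V^jU),\qquad U(\nu_D,\cdot)=0\ \text{ on }\partial D,$$
where $\nu_D$ is the outer normal of $D$. By the regularity theory for strongly elliptic systems, the eigenfields are smooth on $\overline D$.

Let $\mathcal N_j(\mu)$ be the number of eigenvalues of $L_j$ less than $\mu$. We claim that
\begin{equation}\label{count}
\mathcal N_j(\mu)\le d_j+\mathcal N_{j+1}(\mu-1)\qquad(0<\mu\le t).
\end{equation}
Let $\psi\ne0$ lie in the span of the eigenfields with eigenvalues in $(0,\mu)$. Put $v=\pi\nabla\psi$ and $w=\nabla\psi-v$. Then
\begin{equation}\label{up}
j\|L_j\psi\|_j^2<j\mu\,Q_j(\psi)=\mu\|v\|_{j+1}^2+\mu t\int_DV^j|w|^2.
\end{equation}
Next we integrate \eqref{reilly} for $U$. Each vector field $X=(U_{aI})_a$ is tangent to $\partial D$. So $\langle Z,\nu_D\rangle=\frac{V^{j+1}}{j+1}\mathrm{II}(X,X)\ge0$, where $\mathrm{II}$ is the second fundamental form of the convex hypersurface $\partial D$. Using $H\ge I$, $|U|^2=|v|^2+t^2|w|^2$ and Lemma 3.1, we get
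\begin{equation}\label{down}
j\|L_j\psi\|_j^2\ge\|v\|_{j+1}^2+t^2\int_DV^j|w|^2+Q_{j+1}(v).
\end{equation}
As $\mu\le t$, inequalities \eqref{up} and \eqref{down} give
$$Q_{j+1}(v)<(\mu-1)\|v\|_{j+1}^2.$$
In particular the linear map $\psi\mapsto v$ is injective on this span, and the min-max principle yields \eqref{count}.

Iterating \eqref{count}, we obtain
$$\mathcal N_1(l-1)\le d_1+\dots+d_{l-1}+\mathcal N_l(0)=d_1+\dots+d_{l-1}.$$
For $X\in W$ we have $Q_1(X)=\int_DV|\nabla X|^2$, so $\dim W\le\mathcal N_1(l-1)$.
\end{proof}

From now on we suppose that $M$ is \emph{not} a unit sphere, and that one of the following holds.
\begin{itemize}
\item[(L)] $M$ satisfies the hypothesis of Theorem 1.1 with $\kappa_-=1$.
\item[(U)] $M$ satisfies the hypothesis of Theorem 1.2 with $\kappa_+=1$.
\end{itemize}

\stmt{Lemma 3.3} \emph{There are a continuous function $V$ on $\overline\Omega$, with $V>0$ in $\Omega$ and $V=0$ on $M$, functions $V_\eps\in C^\infty(\overline\Omega)$, an open ball $O\subset\Omega$ and a number $\eta>0$ with the following properties. As $\eps\to0$, we have $V_\eps\to V$ uniformly, $\nabla V_\eps$ is uniformly bounded, and $\nabla V_\eps\to-\nu$ pointwise on $M$. For small $\eps$, the tensor $S_\eps=-\nabla^2V_\eps-I$ satisfies:}
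\begin{itemize}
\item[(i)] \emph{in case} (L), $S_\eps\ge0$ \emph{on} $\overline\Omega$ \emph{and} $S_\eps\ge\eta I$ \emph{on} $O$;
\item[(ii)] \emph{in case} (U), $S_\eps\le0$ \emph{and} $V_\eps\ge0$ \emph{on} $\overline\Omega$, \emph{and} $\tr S_\eps\le-\eta$ \emph{on} $O$.
\end{itemize}

\begin{proof}
Put $c_y=y-\nu(y)$ for $y\in M$. If $y$ is a point of $M$ nearest to $x$, then $x=y-\rho(x)\nu(y)$. We define $V$ on all of $\R^m$.

\emph{Case} (L). If $\Omega\subset B(c,r)$, then $\rho(x)\le r-|x-c|$. Since $s-s^2/2r$ is increasing for $s\le r$, this gives
\begin{equation}\label{ball}
\frac{r^2-|x-c|^2}{2r}\ge\rho(x)-\frac{\rho(x)^2}{2r}.
\end{equation}
We apply \eqref{ball} to the balls $B(c_y,1)$. Equality holds when $y$ is nearest to $x$, so
$$V_0:=\rho-\tfrac12\rho^2=\min_{y\in M}\tfrac12\big(1-|x-c_y|^2\big).$$
Thus $V_0+|x|^2/2$ is concave. The centers $c_y$ do not all coincide, so $\Omega$ lies in two different unit balls. Hence the smallest ball $B(x_0,R)$ containing $\Omega$ has $R<1$. Put
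$$V_1=\frac{R^2-|x-x_0|^2}{2R},\qquad V=\min(V_0,V_1).$$
Then $V+|x|^2/2$ is concave, and $\rho-\rho^2/2R\le V\le\rho-\rho^2/2$ by \eqref{ball}. Let $y_0\in M\cap\partial B(x_0,R)$. At $y_0-s\nu(y_0)$, for small $s>0$, we have $V_1=s-s^2/2R<V_0$. So $-\nabla^2V=R^{-1}I$ on a nonempty open subset of $\Omega$.

\emph{Case} (U). Let $K=\{\rho\ge1\}$, which contains every $c_y$, and put
$$V=\max_{c\in K}\tfrac12\big(1-|x-c|^2\big).$$
Then $V+|x|^2/2$ is convex. If $\rho(x)\le1$, the distance from $x$ to $K$ is $1-\rho(x)$. Hence $V=\rho-\rho^2/2$ on $\{\rho\le1\}$, while $V=1/2$ on $K$. In particular $V$ is smooth near $M$, and
$$-\Delta V-m=\sum_{i=1}^n(\kappa_i-1)\qquad\text{on }M,$$
where the $\kappa_i\le1$ are the principal curvatures. If all $\kappa_i$ were identically $1$, each component of $M$ would bound a unit ball contained in $\Omega$, and the connected domain $\Omega$ would be that ball. So $V$ is smooth with $-\Delta V-m<0$ on a nonempty open subset of $\Omega$.

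In both cases $V$ is locally Lipschitz, positive in $\Omega$, and $V=\rho+O(\rho^2)$ near $M$. So $V$ is differentiable at the points of $M$, with gradient $-\nu$. Let $\chi_\eps$ be a standard even mollifier, and put
$$V_\eps=\big(V+\tfrac12|x|^2\big)*\chi_\eps-\tfrac12|x|^2.$$
This differs from $V*\chi_\eps$ by a constant of order $\eps^2$, and the convergence statements follow. Mollification preserves concavity and convexity, which gives the sign of $S_\eps$. In case (U), Jensen's inequality gives $V_\eps\ge V$. Finally, take for $O$ a ball compactly contained in the open set found above.
\end{proof}

For a harmonic function $u\in C^\infty(\overline\Omega)$, with $V$ as in Lemma 3.3, put
$$E(u)=\int_M|\nabla^Mu|^2,\qquad N(u)=\int_M(\partial_\nu u)^2,$$
$$A_0(u)=\int_Mu^2,\qquad A_j(u)=\frac1{(j-1)!}\int_\Omega V^{j-1}|\nabla^ju|^2\quad(j\ge1).$$

\stmt{Lemma 3.4} \emph{Let $u\in C^\infty(\overline\Omega)$ be harmonic and nonconstant. In case} (L),
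\begin{equation}\label{L}
N(u)>A_1(u)+A_2(u),\qquad E(u)\ge nA_1(u)+A_2(u).
\end{equation}
\emph{In case} (U),
\begin{equation}\label{U}
N(u)\le A_1(u)+A_2(u),\qquad E(u)\le nA_1(u)+A_2(u),
\end{equation}
\emph{and at least one of the inequalities in \eqref{U} is strict.}

\begin{proof}
Put $X=\nabla u$. Integrate \eqref{id1} and \eqref{id2} over $\Omega$ with the weight $V_\eps$. By dominated convergence, the boundary integrals tend to $N(u)$ and $N(u)+E(u)$, respectively. Therefore
\begin{align*}
N-A_1-A_2&=\lim_{\eps\to0}\int_\Omega S_\eps(X,X),\\
E-nA_1-A_2&=\lim_{\eps\to0}\int_\Omega\big((\tr S_\eps)|X|^2-S_\eps(X,X)\big).
\end{align*}
Both integrands are nonnegative in case (L) and nonpositive in case (U). Since $u$ is analytic and nonconstant, $\int_O|X|^2>0$. In case (L) the first limit is at least $\eta\int_O|X|^2$. In case (U) the sum of the two limits is at most $-\eta\int_O|X|^2$.
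\end{proof}

\stmt{Lemma 3.5} \emph{In case} (U), \emph{every harmonic polynomial $P$ of degree $s\ge1$, not necessarily homogeneous, satisfies $A_2(P)\le(s-1)A_1(P)$.}

\begin{proof}
Write $A_j=A_j(P)$. For $j\ge1$ put $\psi=\nabla^jP$ and $v=\nabla\psi$. As $\psi$ is harmonic and $V_\eps\to0$ on $M$, integration by parts gives
$$j!\,A_{j+1}=-\lim_{\eps\to0}\,j\int_\Omega V_\eps^{j-1}\langle v(\nabla V_\eps,\cdot),\psi\rangle.$$
We apply \eqref{reilly} to the symmetric, divergence-free tensor $v$, with the weight $V_\eps\ge0$. The boundary term tends to zero and $-\nabla^2V_\eps\le I$, so
$$\limsup_{\eps\to0}\,j^2\int_\Omega V_\eps^{j-1}|v(\nabla V_\eps,\cdot)|^2\le j\cdot j!\,(A_{j+1}+A_{j+2}).$$
The Cauchy--Schwarz inequality now gives $A_{j+1}^2\le A_j(A_{j+1}+A_{j+2})$. We have $A_1,\dots,A_s>0$ and $A_{s+1}=0$. Thus the ratios $r_j=A_{j+1}/A_j$ satisfy $r_j\le1+r_{j+1}$ for $1\le j<s$, and $r_s=0$. Hence $r_1\le s-1$.
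\end{proof}

\section{Proofs of Theorem 1.1 and Theorem 1.2}
Given $k\ge1$, let $l\ge1$ be the integer with
\begin{equation}\label{kl}
d_0+\dots+d_{l-1}\le k<d_0+\dots+d_l,
\end{equation}
so that $\lambda_k(\mathbb S^n)=\Lambda_l$. By scaling we take $\kappa_-=1$, respectively $\kappa_+=1$. Equality holds for the unit sphere. It therefore suffices to prove the strict inequalities in cases (L) and (U).

\begin{proof}[Proof of Theorem 1.1]
Suppose that (L) holds and that $\lambda_k(M)\le\Lambda_l$. Let $\mathcal F$ be the span of the eigenfunctions for $\lambda_1,\dots,\lambda_k$, extended harmonically to $\Omega$. Then $\dim\mathcal F=k$, and every $f\in\mathcal F$ satisfies
$$\int_Mf=0,\qquad E(f)\le l(l+n-1)A_0(f).$$
We shall map $\mathcal F$ onto a space on which the quadratic form
$$q=A_2-(l-1)A_1$$
is negative definite.

For $f\in\mathcal F\setminus\{0\}$, let $h$ be the harmonic function with $\partial_\nu h=lf$ and $\int_Mh=0$. Then $N(h)=l^2A_0(f)$ and $\int_\Omega\langle\nabla f,\nabla h\rangle=lA_0(f)$. Put
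$$\xi=A_1(f)-lA_0(f),\qquad\zeta=A_1(h)-lA_0(f),$$
so that
$$\xi+\zeta=A_1(f-h)\ge0.$$
We apply the second inequality of \eqref{L} to $f$, and the first to $h$. Since also $A_2\ge0$, we obtain
\begin{equation}\label{three}
q(f)\le-(l+n-1)\xi,\qquad q(h)<-l\zeta,\qquad q(f-h)\ge-(l-1)(\xi+\zeta).
\end{equation}
Choose $\alpha=l/(2l+n-1)\in(0,1)$, so that $\alpha(l+n-1)=(1-\alpha)l$, and put $u=\alpha f+(1-\alpha)h$. Because $q$ is a quadratic form, \eqref{three} gives
\begin{align*}
q(u)&=\alpha q(f)+(1-\alpha)q(h)-\alpha(1-\alpha)q(f-h)\\
&<-(1-\alpha)\big(l-\alpha(l-1)\big)(\xi+\zeta)\le0.
\end{align*}
In particular $\nabla u\ne0$. The map $f\mapsto\nabla u$ is thus linear and injective. Its image $W$ is a $k$-dimensional space of gradients of harmonic functions, and
$$\int_\Omega V|\nabla X|^2<(l-1)\int_\Omega|X|^2\qquad(X\in W\setminus\{0\}).$$

Let $D$ be the image of $\Omega$ under a homothety of ratio slightly less than $1$, centered at a point of $\Omega$. Then $D$ is smooth and convex, and $\overline D\subset\Omega$. For small $\eps$ we have $V_\eps>0$ and $-\nabla^2V_\eps\ge I$ on $\overline D$. Since $W$ has finite dimension, the last strict inequality persists with $D$ and $V_\eps$ in place of $\Omega$ and $V$, provided the ratio is close to $1$ and $\eps$ is small. Lemma 3.2 then gives
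$$k\le d_1+\dots+d_{l-1}.$$
As $d_0=1$, this contradicts \eqref{kl}. Hence $\lambda_k(M)>\Lambda_l$, and Theorem 1.1 is proved.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Suppose that (U) holds, and let $P$ be a nonconstant harmonic polynomial of degree at most $l$. Lemmas 3.4 and 3.5 give
$$N(P)\le lA_1(P),\qquad E(P)\le(l+n-1)A_1(P),$$
and at least one of these is strict. By Green's formula,
$$A_1(P)^2=\Big(\int_MP\,\partial_\nu P\Big)^2\le A_0(P)N(P).$$
So $A_1(P)\le lA_0(P)$, strictly if the first inequality above is strict. In either case
$$\int_M|\nabla^MP|^2<l(l+n-1)\int_MP^2.$$
This also holds for nonzero constants. By the maximum principle, the harmonic polynomials of degree at most $l$ restrict injectively to $M$. They form a space of dimension $d_0+\dots+d_l\ge k+1$. The min-max principle gives $\lambda_k(M)<\Lambda_l$, and Theorem 1.2 is proved.
\end{proof}

\begin{proof}[Proof of Corollary 1.3]
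By Blaschke's theorem, both Theorem 1.1 and Theorem 1.2 apply. Hence $\lambda_k\le\kappa_+^2\Lambda_l$ for $k<d_0+\dots+d_l$, and $\lambda_k\ge\kappa_-^2\Lambda_{l+1}$ for all other $k$. The spheres of radii $1/\kappa_+$ and $1/\kappa_-$ attain the endpoints.
\end{proof}

\stmt{Remark 4.1} Let $n\ge4$, and suppose that the principal curvatures $\kappa_i>0$ of $M$ are pairwise distinct at some point. Then no neighborhood of that point admits an isometric immersion in $\mathbb S^{n+1}$. Indeed, the Ricci tensor has simple eigenvalues there, and it commutes with the shape operator of such an immersion. The two shape operators are therefore diagonal in the same basis. By the Gauss equation, the new principal curvatures satisfy $\kappa_i'\kappa_j'=\kappa_i\kappa_j-1$ for $i\ne j$. Computing $\kappa_1'\kappa_2'\kappa_3'\kappa_4'$ in two ways gives $(\kappa_1-\kappa_4)(\kappa_2-\kappa_3)=0$, a contradiction.

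\end{document}
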